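\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathscr T}
\newcommand{\M}{\mathscr M}
\newcommand{\I}{\mathscr I}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ed}{\varepsilon^\delta}
\newcommand{\hed}{\hat\varepsilon^\delta}
\newcommand{\ph}{\varphi}
\newcommand{\phd}{\varphi^\delta}
\newcommand{\bph}{\bar\varphi^\delta}
\newcommand{\ud}{u^\delta}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Homogenization of charged elasto-dielectrics]{Homogenization of charged elasto-dielectrics without large-scale regularity}
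\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homogenization theorem of Francfort, Gloria and Lopez-Pamies for periodic elasto-dielectrics with oscillating space charges, and of their corrector result in every $L^q$, $q<\infty$. Large-scale Calder\'on--Zygmund theory is replaced by one test function and Hardy's inequality. The only regularity result needed for discontinuous coefficients concerns a single interface, and its proof is included.
\end{abstract}

\maketitle

\section{Introduction}

A rubbery dielectric placed between two electrodes deforms, and it deforms in the same way when the voltage is reversed. This sets elastomers apart from piezoelectric crystals. It means that the electric field enters the stress quadratically, however small the strain. For composites the result is a mismatch of exponents: the electrostatic energy controls the field in $L^2$, whereas the elastic problem needs it in $L^4$.

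Francfort, Gloria and Lopez-Pamies \cite{FGL} overcame this obstacle for periodic composites that carry charges at the scale $\delta$ of the microstructure. In their model, the potential $\phd$ and the displacement $\ud$ of a body $\Om\subset\R^N$ satisfy
\begin{equation}\label{eq.system}
\begin{cases}
\dvg \hed\nabla\phd=\frac1\delta\, g^\delta f&\text{in }\Om,\\[1mm]
\dvg\big[L^\delta\nabla\ud+M^\delta(\nabla\phd\otimes\nabla\phd)\big]=0&\text{in }\Om,\\[1mm]
\phd=\phi,\quad \ud=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
Here and below, $b^\delta(x):=b(x/\delta)$ whenever $b$ is a function on the torus $\T=\R^N/\Z^N$. The tensors $L$ and $M$ describe elasticity and electrostriction, $g$ is a neutral periodic charge density, and $f$ is its macroscopic amplitude. The permittivity $\hed$ is that of a periodic array of inclusions in a matrix, with the inclusions next to $\partial\Om$ removed.

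The main result of \cite{FGL}, Theorem 4.1 there, identifies the weak $H^1$-limit of $\ud$. It rests on their Theorem 3.2, a corrector result for $\nabla\phd$ in every $L^q$ with $q<\infty$. The limit had been found formally in \cite{LLP}, and the uncharged case had been treated in \cite{TTBB} under the assumption of an $L^4$-bound. The proof in \cite{FGL} first obtains an $L^2$ corrector result by compensated compactness. It then bounds $\nabla\phd$ in $L^q$ by combining the large-scale Calder\'on--Zygmund estimates of \cite{AKM}, the gradient estimates of Li and Vogelius \cite{LV}, and the De Giorgi--Nash--Moser theorem.

Dang, Gorb and Jim\'enez Bola\~nos have since followed two other routes, for sources that do not grow as $\delta\to0$. In \cite{DGJ1} they prove a uniform Lipschitz bound through the compactness method of \cite{AL}, estimates on Green's functions and boundary correctors, and again \cite{LV}. In \cite{DGJ2} they avoid such bounds and allow a nonlinear dielectric law, but they take $L$ piecewise H\"older continuous and seek the displacement in $BV$.

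Our purpose is to prove both theorems of \cite{FGL}, for slightly more general data, with no large-scale regularity theory at all. The idea is that a bound on $\nabla\phd$ which blows up slowly is as good as a uniform one. We compare $\phd$ with the solution $\bph$ of a constant coefficient problem. If $R^\delta$ is the error in the corresponding expansion of $\nabla\phd$, then, for every $2\le p<\infty$,
\[
\|R^\delta\|_{L^2}^2\le C\delta,\qquad
\|\phd-\bph\|_{L^p}\le C\delta^{1-\frac1p},\qquad
\|R^\delta\|_{L^\infty}\le C\delta^{-\frac{N+1}p}.
\]
The first estimate is the energy inequality. The second comes from testing the same equation with a power of its solution. Both are derived in Section \ref{sec.pot}. The third is the second one differentiated on a ball of the size of a period. For large $p$, the first and third give $R^\delta\to0$ in $L^q$; this is Section \ref{sec.cor}. Section \ref{sec.el} passes to the limit in the elastic equation. The appendix proves the classical gradient bound across one interface. We do not revisit the dilute asymptotics of \cite{FGL}, nor the extension to random media outlined there.

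We take for granted the Lax--Milgram lemma, the inequalities of Caccioppoli, Poincar\'e and Korn, the Sobolev embeddings, and the weak convergence of $b^\delta$ to the mean of $b$. Two further textbook results are used. With $d(x):=\dist(x,\partial\Om)$, Hardy's inequality on a bounded Lipschitz domain \cite[Section 1.4.4]{Gr} states that
\begin{equation}\label{eq.hardy}
\int_\Om \frac{v^2}{d^2}\le C\int_\Om|\nabla v|^2,\qquad v\in H^1_0(\Om).
\end{equation}
If moreover $\partial\Om$ is $C^{1,1}$ and $A$ is a \emph{constant} symmetric positive definite matrix, then \cite[Theorem 9.15 and Lemma 9.17]{GT}
\begin{equation}\label{eq.W2p}
\dvg A\nabla:\ W^{2,p}(\Om)\cap W^{1,p}_0(\Om)\to L^p(\Om)\ \text{ is an isomorphism for }1<p<\infty.
\end{equation}

As for notation, functions on $\T$ are viewed as periodic functions with cell $Y=[0,1)^N$, and $\av b$ is the mean of $b$. A dot denotes the Euclidean product of vectors or of matrices, and $(\nabla u)_{ij}=\partial_iu_j$. Throughout, $0<\delta\le1$. Constants $C$ may depend on the data and on the exponents $p,q$, but never on $\delta$.

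\section{Homogenization of the potential}\label{sec.pot}

We assume from now on that $\Om$ is a bounded $C^{1,1}$ domain and that
\begin{equation}\label{hyp.data}
\phi\in W^{2,\infty}(\Om),\qquad f\in W^{1,\infty}(\Om),\qquad g\in L^\infty(\T),\quad \av g=0.
\end{equation}
The inclusions form an open set $\I\subset\T$ of class $C^{1,\beta}$, $0<\beta<1$, and
\begin{equation}\label{hyp.phase}
\e=\e_\I\ \text{ on }\I,\qquad \e=\e_\M\ \text{ on }\M:=\T\setminus\I,
\end{equation}
where $\e_\I,\e_\M$ are constant symmetric positive definite matrices. The field $\hed$ is obtained from $\ed$ by discarding the inclusions close to $\partial\Om$. All we use about it is that, for some fixed $K\ge1$ and $0<\kappa\le1$,
\begin{equation}\label{hyp.trim}
\begin{cases}
\hed=\ed\text{ on }\{d>K\delta\};\\[1mm]
\text{for each ball }B=B_{\kappa\delta}(x),\ x\in\Om,\text{ either }B\subset\Om\text{ and }\hed=\ed\text{ on }B,\\
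\qquad\text{or }\hed=\e_\M\text{ on }B\cap\Om.
\end{cases}
\end{equation}
The dielectric part of \eqref{eq.system} then has a unique solution $\phd\in\phi+H^1_0(\Om)$.

\begin{remark}\label{rem.hyp}
This covers the setting of \cite{FGL}, where $\partial\Om$ and $\phi$ are $C^{2,\alpha}$, $f$ is $C^{1,\alpha}$, $g$ is $C^{0,\alpha}$ and the matrix is connected. There $\hed=\ed$ on the blocks $\delta(k+2Y)$, $k\in\Z^N$, contained in $\Om$, and $\hed=\e_\M$ elsewhere. With the inclusions interior to the cell, \eqref{hyp.trim} holds for $K=2\sqrt N$ and $2\kappa<\dist(\I,\partial Y)$, since a ball that meets a remaining inclusion stays in its cell. Inclusions that straddle the faces of $Y$ are allowed too, if they are discarded whole.

That no inclusion gets cut is implicit in \cite{FGL}: Step 2 of the proof of Proposition 3.1 there needs every remaining inclusion to be $C^{1,\beta}$. Such a convention is needed to pose the elastic problem in $H^1$, because a cut creates corners, at which the field may leave $L^4$ (compare \cite{ERS}). For example, let $t=e^{2\pi}$ and $\lambda=(1-i)/2$, and take the permittivity $\operatorname{diag}(1,t^2)$ in the first quadrant of $\R^2$ and $\operatorname{diag}(t,t)$ elsewhere. With arguments in $[0,2\pi]$, the function equal to $\operatorname{Re}(x_1+ix_2/t)^\lambda$ in that quadrant and to $\operatorname{Re}((x_1+ix_2)/t)^\lambda$ elsewhere is a local $H^1$-solution. Its gradient has size $|x|^{-1/2}$.
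\hfill\P\end{remark}

The smoothness of the inclusions enters only through the following classical estimate, proved in the appendix. It concerns balls of radius at most one period, so it involves no homogenization.

\begin{lemma}\label{lem.loc}
Let $0<r\le\delta$ and $B=B_r(x)$. Let $v\in H^1(U)$ solve $\dvg A\nabla v=h\in L^\infty(U)$, where either
\begin{itemize}
\item[(a)] $U=B$ and $A=\ed$, or
\item[(b)] $U=B\cap\Om$, $A=\e_\M$, and $v=0$ on the (possibly empty) set $B\cap\partial\Om$.
\end{itemize}
Then, with $C$ independent of $x$, $r$ and $\delta$,
\[
\|\nabla v\|_{L^\infty(U\cap B_{r/2}(x))}\le C\big(r^{-1-\frac N2}\|v\|_{L^2(U)}+r\|h\|_{L^\infty(U)}\big).
\]
\end{lemma}

\subsection{Correctors}
Let $\chi_1,\dots,\chi_N,\theta,\psi\in H^1(\T)$ be the solutions with mean zero of
\[
\dvg\e(\vec e_j+\nabla\chi_j)=0,\qquad \dvg\e\nabla\theta=g,\qquad \triangle\psi=g,
\]
and put $w_j:=y_j+\chi_j$, $\tau:=\nabla\psi$. These solutions are Lipschitz, by Lemma \ref{lem.loc}(a) with $r=\delta=1$ applied to $w_j$, to $\theta$ and, with $\e$ the identity, to $\psi$. The effective coefficients are
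\[
\e^h\vec e_j:=\av{\e\nabla w_j},\qquad a_j:=-\av{g\chi_j}.
\]
Since $\e^h_{ij}=\av{\e\nabla w_i\cdot\nabla w_j}$ and $\av{\nabla w_j}=\vec e_j$, the matrix $\e^h$ is symmetric positive definite.

The fluxes
\[
\sigma_0:=\e\nabla\theta-\tau,\qquad \sigma_j:=\e\nabla w_j\quad(1\le j\le N)
\]
are bounded and divergence free. Moreover $\av{\sigma_0}=-a$, because the equations for $\chi_j$ and $\theta$ give
\[
\av{\e\nabla\theta\cdot\vec e_j}=-\av{\e\nabla\theta\cdot\nabla\chi_j}=\av{g\chi_j}.
\]
As in \cite[Chapter 1]{JKO}, each flux has a skew-symmetric matrix potential $S_k\in H^1(\T)\cap L^\infty(\T)$:
\[
\sigma_k-\av{\sigma_k}=\dvg S_k,\qquad\text{where }(\dvg S)_i:=\textstyle\sum_j\partial_jS_{ij}.
\]
Indeed, solve $\triangle b=\sigma_k-\av{\sigma_k}$ in $H^2(\T;\R^N)$ by Fourier series. Then $\dvg b$ is harmonic with mean zero, hence vanishes, and $\nabla b$ is bounded by Lemma \ref{lem.loc}. So $(S_k)_{ij}:=\partial_jb_i-\partial_ib_j$ will do. For $\zeta\in H^1(\Om)$, skew-symmetry gives $\dvg\dvg(\zeta S_k^\delta)=0$, that is,
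\begin{equation}\label{eq.skew}
\dvg(\zeta\sigma_k^\delta)=\dvg\big(\zeta\av{\sigma_k}-\delta S^\delta_k\nabla\zeta\big).
\end{equation}

\subsection{The equation for the error}
Since $\dvg\tau^\delta=g^\delta/\delta$, the equation for $\phd$ can be written
\begin{equation}\label{eq.diel}
\dvg(\hed\nabla\phd-f\tau^\delta)=-\tau^\delta\cdot\nabla f.
\end{equation}
Define the homogenized potential $\ph$ and an auxiliary potential $\bph$, both in $\phi+H^1_0(\Om)$, by
\begin{equation}\label{eq.hom}
\dvg(\e^h\nabla\ph-af)=0,\qquad \dvg(\e^h\nabla\bph-af)=-\tau^\delta\cdot\nabla f.
\end{equation}
Keeping the right-hand side of \eqref{eq.diel} in the second problem spares us from differentiating $f$ twice. That right-hand side is bounded and tends weakly to $0$ in every $L^p(\Om)$, $1<p<\infty$. By \eqref{eq.W2p}, $\bph\weak\ph$ in $W^{2,p}(\Om)$. The embedding in $C^1(\overline\Om)$ is compact for $p>N$, so
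\begin{equation}\label{eq.bar}
\|\bph\|_{W^{2,p}(\Om)}\le C\quad(p<\infty),\qquad \bph\to\ph\ \text{ in }C^1(\overline\Om).
\end{equation}

We expand $\phd$ around $\bph$. Write $\chi_0:=\theta$, $\zeta_0:=f$ and $\zeta_j:=\partial_j\bph$ for $1\le j\le N$. With the cut-off $\eta:=\min(1,d/\delta)$, set
\[
z:=\phd-\bph-\delta\eta\sum_{k=0}^N\zeta_k\chi_k^\delta\in H^1_0(\Om),\qquad
\bar V^\delta:=\nabla\bph+\sum_{k=0}^N\zeta_k(\nabla\chi_k)^\delta .
\]
By \eqref{eq.bar}, the $\zeta_k$ and $\bar V^\delta$ are uniformly bounded. The error in the gradient is
\[
R^\delta:=\nabla\phd-\bar V^\delta=\nabla z+\rho,\qquad
\rho:=\sum_{k=0}^N\Big(\delta\eta\,\chi_k^\delta\nabla\zeta_k+(\eta-1)\zeta_k(\nabla\chi_k)^\delta+\delta\zeta_k\chi_k^\delta\nabla\eta\Big).
\]
Observe that $\ed\bar V^\delta-f\tau^\delta=\sum_k\zeta_k\sigma_k^\delta$ and $\sum_k\zeta_k\av{\sigma_k}=\e^h\nabla\bph-af$. Hence \eqref{eq.skew} and \eqref{eq.hom} yield
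\[
\dvg(\ed\bar V^\delta-f\tau^\delta)=-\tau^\delta\cdot\nabla f-\delta\dvg\sum_{k=0}^NS_k^\delta\nabla\zeta_k.
\]
Subtracting this from \eqref{eq.diel}, we find
\begin{equation}\label{eq.z}
\dvg\hed\nabla z=\dvg F,\qquad F:=\delta\sum_{k=0}^NS_k^\delta\nabla\zeta_k+(\ed-\hed)\bar V^\delta-\hed\rho.
\end{equation}
Each term of $\rho$ and $F$ is either a bounded multiple of some $\delta\nabla\zeta_k$, or is bounded and supported in the layer $\{d\le K\delta\}$. Thus
\[
|\rho|+|F|\le C\delta\big(1+|\nabla^2\bph|\big)+C\,\mathbf 1_{\{d\le K\delta\}}.
\]
The layer has measure at most $C\delta$. In view of \eqref{eq.bar}, we get
\begin{equation}\label{eq.F}
\int_\Om\big(|\rho|+|F|\big)^p\,d^{\,p-2}\le C\delta^p+C\delta^{p-2}\delta\le C\delta^{p-1},\qquad 2\le p<\infty.
\end{equation}

\subsection{Two error estimates}
The next proposition takes the place of large-scale regularity. Of the coefficient in \eqref{eq.z}, its proof uses only ellipticity.

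\begin{proposition}\label{prop.err}
For every $2\le p<\infty$,
\begin{equation}\label{eq.err}
\|R^\delta\|^2_{L^2(\Om)}\le C\delta,\qquad \|\phd-\bph\|_{L^p(\Om)}\le C\delta^{1-\frac1p}.
\end{equation}
In particular, $\phd\weak\ph$ in $H^1(\Om)$.
\end{proposition}

\begin{proof}
Testing \eqref{eq.z} with $z$ gives $\|\nabla z\|_{L^2}\le C\|F\|_{L^2}$. The first estimate follows from \eqref{eq.F} with $p=2$.

For the second, let $z_m:=\max(-m,\min(z,m))$ and test \eqref{eq.z} with $|z_m|^{p-2}z_m\in H^1_0(\Om)$. Since $\nabla z=\nabla z_m$ wherever $\nabla z_m\ne0$, ellipticity and the Cauchy--Schwarz inequality give
\[
\int_\Om|z_m|^{p-2}|\nabla z_m|^2\le C\int_\Om|z_m|^{p-2}|F|^2.
\]
Apply Hardy's inequality \eqref{eq.hardy} to $|z_m|^{p/2}$ on the left, and H\"older's inequality on the right:
\[
\int_\Om\frac{|z_m|^p}{d^2}\le C\Big(\int_\Om\frac{|z_m|^p}{d^2}\Big)^{1-\frac2p}\Big(\int_\Om|F|^pd^{\,p-2}\Big)^{\frac2p}.
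\]
The left-hand side is finite, again by \eqref{eq.hardy}. We divide, let $m\to\infty$ and use \eqref{eq.F}, to obtain
\[
\int_\Om|z|^p\le C\int_\Om\frac{|z|^p}{d^2}\le C\int_\Om|F|^pd^{\,p-2}\le C\delta^{p-1}.
\]
As $|\phd-\bph-z|\le C\delta$, this is the second estimate. Finally, \eqref{eq.err} and \eqref{eq.bar} show that $\phd$ is bounded in $H^1(\Om)$ and tends to $\ph$ in $L^2(\Om)$.
\end{proof}

\begin{remark}
The ingredients of this section are well known. The expansion with a cut-off and the $L^2$-estimate are classical \cite{BLP,JKO}. So is, for smooth data and unmodified periodic coefficients, an error bound of order $\delta$ for the potential, obtained from the maximum principle. Testing with powers of the solution is Moser's device \cite{Mo}, used here without iteration. Weights given by the distance to the boundary are familiar in the study of convergence rates; see, e.g., \cite{KLS}.
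\hfill\P\end{remark}

\section{Correctors in $L^q$ for the dielectrics}\label{sec.cor}

Set
\[
V(x,y):=\sum_{j=1}^N\partial_j\ph(x)\nabla w_j(y)+f(x)\nabla\theta(y),\qquad V^\delta(x):=V\Big(x,\frac x\delta\Big).
\]
This is $\bar V^\delta$ with $\ph$ in place of $\bph$. We now prove \cite[Theorem 3.2]{FGL}. The uniform $L^q$-bound, which is the starting point there, comes out as a consequence.

\begin{theorem}\label{thm.cor}
Assume \eqref{hyp.data}, \eqref{hyp.phase} and \eqref{hyp.trim}. For every $1\le q<\infty$,
\[
\nabla\phd-V^\delta\longrightarrow0\quad\text{strongly in }L^q(\Om;\R^N).
\]
In particular, $\nabla\phd$ is bounded in $L^q(\Om;\R^N)$.
\end{theorem}

\begin{proof}
We may suppose that $q\ge2$. Fix $p\ge2$ with $p>(q-2)(N+1)$.

\medskip
\noindent{\sf Step 1.} Let $x\in\Om$, $B:=B_{\kappa\delta}(x)$ and $U:=B\cap\Om$. If $B\subset\Om$, set $v:=\phd-\bph(x)$. Otherwise set $v:=\phd-\phi$; in that case $\hed=\e_\M$ on $U$, by \eqref{hyp.trim}. The functions $\bph$ are uniformly Lipschitz and agree with $\phi$ on $\partial\Om$. So, in both cases,
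\[
|v|\le|\phd-\bph|+C\delta,\qquad |\dvg\hed\nabla v|\le C/\delta\qquad\text{on }U.
\]
By \eqref{hyp.trim}, Lemma \ref{lem.loc} applies to $v$. Together with H\"older's inequality and \eqref{eq.err}, it shows that, a.e.\ on $\Om\cap B_{\kappa\delta/2}(x)$,
\[
|\nabla\phd|\le C+C\delta^{-1-\frac N2}\|\phd-\bph\|_{L^2(U)}\le C+C\delta^{-1-\frac Np}\|\phd-\bph\|_{L^p(\Om)}\le C\delta^{-\frac{N+1}p}.
\]
Since $x$ is arbitrary and $\bar V^\delta$ is uniformly bounded, $\|R^\delta\|_{L^\infty(\Om)}\le C\delta^{-(N+1)/p}$.

\medskip
\noindent{\sf Step 2.} By Step 1, the first estimate in \eqref{eq.err} and the choice of $p$,
\[
\int_\Om|R^\delta|^q\le\|R^\delta\|_{L^\infty(\Om)}^{q-2}\|R^\delta\|^2_{L^2(\Om)}\le C\delta^{1-\frac{(q-2)(N+1)}p}\longrightarrow0.
\]
It remains to note that $|\bar V^\delta-V^\delta|\le C|\nabla\bph-\nabla\ph|$, which tends to $0$ uniformly by \eqref{eq.bar}.
\end{proof}

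\begin{remark}
The proof gives a rate: $\|R^\delta\|_{L^q(\Om)}\le C_s\delta^s$ for $q\ge2$ and every $s<1/q$.

A local estimate at scale $\delta$ is also used in \cite{AL} and \cite{FGL}, and convergence rates are a known source of gradient bounds; see, e.g., \cite{AS}. Those arguments rest on an iteration through all scales between $1$ and $\delta$, which yields estimates for arbitrary solutions. Here only one solution matters. Its error is already almost of order $\delta$, so we can go to scale $\delta$ at once.
\hfill\P\end{remark}

\section{Homogenization of the coupled system}\label{sec.el}

Let $L(y)$ and $M(y)$, $y\in\T$, be bounded measurable fields of linear maps on symmetric matrices. We assume that $L(y)$ is self-adjoint and that $L(y)\xi\cdot\xi\ge\gamma|\xi|^2$ for some $\gamma>0$ and all symmetric $\xi$. Both maps act on a general matrix through its symmetric part.

By Theorem \ref{thm.cor} with $q=4$ and the uniform boundedness of $V^\delta$,
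\begin{equation}\label{eq.quad}
\nabla\phd\otimes\nabla\phd-V^\delta\otimes V^\delta\longrightarrow0\quad\text{strongly in }L^2(\Om).
\end{equation}
Korn's inequality and the Lax--Milgram lemma therefore give a unique solution $\ud$ of the elastic part of \eqref{eq.system}, bounded in $H^1_0(\Om;\R^N)$. Along a subsequence, $\ud$ converges to some $u$, weakly in $H^1_0$ and strongly in $L^2$. We identify $u$ by Tartar's method of oscillating test functions \cite{MT}, as is done in \cite{FGL}.

Let $W_{ij}:=y_i\vec e_j+X_{ij}$, where $X_{ij}\in H^1(\T;\R^N)$ has mean zero and $\dvg L\nabla W_{ij}=0$. Put $T_{ij}:=L\nabla W_{ij}$ and
\begin{equation}\label{eq.Lh}
L^h_{ijkl}:=\av{L\nabla W_{ij}\cdot\nabla W_{kl}}=\av{T_{ij}}_{kl}.
\end{equation}
Since $X_{ij}=X_{ji}$, the tensor $L^h$ has the symmetries of $L$. By Jensen's inequality, $L^h\xi\cdot\xi\ge\gamma|\xi|^2$ for symmetric $\xi$. Define also
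\[
Z_{ij}(x):=\int_\T M(y)\big(V(x,y)\otimes V(x,y)\big)\cdot\nabla W_{ij}(y)\,dy.
\]
Expanding $V$ gives
\begin{equation}\label{eq.Z}
Z=M^h(\nabla\ph\otimes\nabla\ph)+2fN^h\nabla\ph+P^hf^2,\qquad
\begin{cases}
M^h_{ijkl}:=\av{M(\nabla w_k\otimes\nabla w_l)\cdot\nabla W_{ij}},\\[1mm]
N^h_{ijk}:=\av{M(\nabla w_k\otimes\nabla\theta)\cdot\nabla W_{ij}},\\[1mm]
P^h_{ij}:=\av{M(\nabla\theta\otimes\nabla\theta)\cdot\nabla W_{ij}}.
\end{cases}
\end{equation}

Given $v\in C_c^\infty(\Om;\R^N)$, test the elastic equation with $v+\delta\sum_{i,j}\partial_iv_j\,X_{ij}^\delta$. The gradient of this function is $\sum_{i,j}\partial_iv_j(\nabla W_{ij})^\delta$, up to a term of order $\delta$ in $L^2$. Using \eqref{eq.quad} and the self-adjointness of $L$, we get
\[
\sum_{i,j}\int_\Om\partial_iv_j\Big(T_{ij}^\delta\cdot\nabla\ud+M^\delta(V^\delta\otimes V^\delta)\cdot(\nabla W_{ij})^\delta\Big)\longrightarrow0.
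\]
Fix $i,j$ and write $\zeta:=\partial_iv_j$. Because $T_{ij}$ is divergence free and $\ud\to u$ in $L^2$,
\[
\int_\Om\zeta\,T_{ij}^\delta\cdot\nabla\ud=-\int_\Om T^\delta_{ij}\cdot(\nabla\zeta\otimes\ud)\longrightarrow-\int_\Om\av{T_{ij}}\cdot(\nabla\zeta\otimes u)=\int_\Om\zeta\,(L^h\nabla u)_{ij}.
\]
The other term is a finite sum of fixed bounded functions of $x$, each multiplied by some $b^\delta$ with $b\in L^2(\T)$. Its integral thus tends to $\int_\Om\zeta Z_{ij}$. Consequently $\int_\Om(L^h\nabla u+Z)\cdot\nabla v=0$. This determines $u\in H^1_0(\Om;\R^N)$ uniquely, so the whole family converges. We have arrived at \cite[Theorem 4.1]{FGL}.

\begin{theorem}\label{thm.main}
Assume \eqref{hyp.data}, \eqref{hyp.phase} and \eqref{hyp.trim}, and let $L$ and $M$ be as above. Then \eqref{eq.system} has a unique solution $(\phd,\ud)\in H^1(\Om)\times H^1_0(\Om;\R^N)$. As $\delta\to0$, it converges weakly in that space to the unique solution $(\ph,u)$ of
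\[
\begin{cases}
\dvg(\e^h\nabla\ph-af)=0&\text{in }\Om,\\[1mm]
\dvg\big[L^h\nabla u+M^h(\nabla\ph\otimes\nabla\ph)+2fN^h\nabla\ph+P^hf^2\big]=0&\text{in }\Om,\\[1mm]
\ph=\phi,\quad u=0&\text{on }\partial\Om,
\end{cases}
\]
where $L^h$ is given by \eqref{eq.Lh} and $M^h,N^h,P^h$ by \eqref{eq.Z}.
\end{theorem}

\begin{remark}
Enhancement by active charges follows as in \cite[Section 5.1]{FGL}; we recall the argument. Let $\Gamma_{jk}:=\av{\chi_j\chi_k}$ and $\lambda>0$, and let $\tilde\ph\in\phi+H^1_0(\Om)$ solve $\dvg(\e^h+\lambda\Gamma)\nabla\tilde\ph=0$. If $\partial\Om$ and $\phi$ are $C^{2,\alpha}$, then $\nabla\tilde\ph$ is Lipschitz by Schauder theory. Replace $g^\delta f$ by $\lambda\sum_{k=1}^N\chi_k^\delta\,\partial_k\tilde\ph$. By linearity, the limit potential solves $\dvg(\e^h\nabla\ph+\lambda\Gamma\nabla\tilde\ph)=0$. Hence $\ph=\tilde\ph$, and the apparent permittivity is $\e^h+\lambda\Gamma$.

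If $\Gamma\xi\cdot\xi=0$, then $\sum_j\xi_j\chi_j=0$, so $\dvg(\e\xi)=0$. This says that $\I$ is invariant under translations along $(\e_\I-\e_\M)\xi$. Therefore $\Gamma$ is positive definite when the inclusions are bounded and nonempty and $\e_\I-\e_\M$ is invertible. All eigenvalues of $\e^h+\lambda\Gamma$ then tend to infinity with $\lambda$.
\hfill\P\end{remark}

\appendix
\section{The gradient bound across one interface}

Lemma \ref{lem.loc} is known; the estimates of \cite{LV} go much further, since they allow interfaces to approach each other. We prove it here so that nothing rests on that theory. The argument is Campanato's, applied to the quantities that are continuous across a laminate. It is taken in substance from \cite{CKV,LN,Do}.

Write $x=(x',x_N)$, $\nabla'=(\partial_1,\dots,\partial_{N-1})$, $Q_r(x):=x+(-r,r)^N$ and $Q_r:=Q_r(0)$.

\begin{proof}[Proof of Lemma \ref{lem.loc}]
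\noindent{\sf Step 1. Laminates.} Let $A_0=A_0(x_N)$ be bounded, measurable and uniformly elliptic, and set
\[
Dv:=\big(\nabla'v,\ (A_0\nabla v)_N\big).
\]
Then $|Dv|$ and $|\nabla v|$ are comparable. We claim that every $v\in H^1(Q_1)$ with $\dvg A_0\nabla v=0$ satisfies
\begin{equation}\label{eq.lam}
\|\nabla Dv\|_{L^\infty(Q_{1/2})}\le C\|Dv-c\|_{L^2(Q_1)}\qquad\text{for all }c\in\R^N.
\end{equation}
One integration in $x_N$ produces a function $\ell=c'\cdot x'+b(x_N)$ with $D\ell=c$, and $\ell$ is a solution. Subtracting it, we may take $c=0$.

By difference quotients and Caccioppoli's inequality, each derivative of $v$ in $x'$, of any order, is again a local $H^1$-solution. Its gradient is bounded in $L^2(Q_{1/2})$ by $C\|\nabla v\|_{L^2(Q_1)}$. Next, the equation reads $\partial_N(A_0\nabla v)_N=-\sum_{i<N}(A_0\nabla\partial_iv)_i$, so every solution satisfies
\begin{equation}\label{eq.point}
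|\nabla Dv|\le C|\nabla\nabla'v|.
\end{equation}
As $D$ commutes with $\nabla'$, each derivative of $Dv$ that contains $\partial_N$ at most once is thus bounded in $L^2(Q_{1/2})$ by $C\|\nabla v\|_{L^2(Q_1)}$. The fundamental theorem of calculus, used once in each variable, gives
\[
\|G\|_{L^\infty(Q_{1/2})}\le \sum_{\nu\in\{0,1\}^N}\|\partial^\nu G\|_{L^1(Q_{1/2})}.
\]
Taking $G=\partial_iDv=D\partial_iv$ for $i<N$ bounds $\nabla\nabla'v$ on $Q_{1/2}$. Then \eqref{eq.point} yields \eqref{eq.lam}.

\medskip
\noindent{\sf Step 2. Freezing the coefficients.} Let $A$ be bounded, measurable and uniformly elliptic on $Q_1$, with
\begin{equation}\label{eq.hold}
|A(x',x_N)-A(y',x_N)|\le C|x'-y'|^\beta.
\end{equation}
We claim that every $v\in H^1(Q_1)$ with $\dvg A\nabla v=h$ satisfies
\begin{equation}\label{eq.flat}
\|\nabla v\|_{L^\infty(Q_{1/2})}\le C\big(\|v\|_{L^2(Q_1)}+\|h\|_{L^\infty}\big).
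\end{equation}
Fix $y\in Q_{1/2}$ and define $D$ with $A_0(x_N):=A(y',x_N)$. Let $\|\cdot\|_r$ denote the quadratic mean over $Q_r(y)$. For $t\in(0,\frac12]$ to be chosen, put $r_k:=t^k/4$. Let $m_k$ be the mean of $Dv$ over $Q_{r_k}(y)$, and set
\[
e_k:=\|Dv-m_k\|_{r_k},\qquad \Phi_k:=|m_k|+2t^{-N/2}e_k+\|h\|_{L^\infty}.
\]
Let $v_k\in v+H^1_0(Q_{r_k}(y))$ solve $\dvg A_0\nabla v_k=0$. Then $\dvg A_0\nabla(v-v_k)=h+\dvg(A_0-A)\nabla v$. The energy and Poincar\'e inequalities give
\[
\|D(v-v_k)\|_{r_k}\le C\big(r_k^\beta\|\nabla v\|_{r_k}+r_k\|h\|_{L^\infty}\big)\le Cr_k^\beta\Phi_k.
\]
We apply \eqref{eq.lam}, rescaled, to $v_k$ with $c=m_k$. For some $C_0$ independent of $t$,
\[
e_{k+1}\le\|Dv-Dv_k(y)\|_{r_{k+1}}\le C_0t\,\|Dv_k-m_k\|_{r_k}+t^{-N/2}\|D(v-v_k)\|_{r_k}.
\]
Fix $t$ so that $C_0t\le\frac12$. Then
\[
e_{k+1}\le\tfrac12e_k+Cr_k^\beta\Phi_k,\qquad |m_{k+1}|\le|m_k|+t^{-N/2}e_k,
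\]
and therefore $\Phi_{k+1}\le(1+Cr_k^\beta)\Phi_k$. Since $\sum_kr_k^\beta<\infty$, we obtain for all $k$
\[
\|\nabla v\|_{r_k}\le C\Phi_k\le C\Phi_0\le C\big(\|\nabla v\|_{L^2(Q_{3/4})}+\|h\|_{L^\infty}\big).
\]
Lebesgue's differentiation theorem and Caccioppoli's inequality now give \eqref{eq.flat}.

\medskip
\noindent{\sf Step 3. Flattening.} Rescale the ball $B$ of the lemma to the unit ball. Let $\Sigma$ be the rescaled interface in case (a), and the rescaled boundary in case (b). Up to a translation, $\Sigma$ is a dilation of $\partial\I$ or of $\partial\Om$ by a factor at least $1$. So, in a ball of fixed small radius around any of its points and in suitable orthonormal coordinates, it is a graph $x_N=\omega(x')$ with $\|\nabla\omega\|_{C^{0,\beta}}\le C$.

The map $x\mapsto(x',x_N-\omega(x'))$ is uniformly bi-Lipschitz and preserves volume. Its Jacobian matrix $J$ is a $C^{0,\beta}$ function of $x'$. It turns the coefficient into $JAJ^T$, where $A$ now depends only on the sign of $x_N$. Hence \eqref{eq.hold} holds. In case (b) we also reflect: with $P(x',x_N):=(x',-x_N)$, we extend $v$ and $h$ as odd functions of $x_N$, and the new coefficient $\tilde A$ by $P\tilde A(Px)P$. This preserves \eqref{eq.hold}. It also preserves the equation, as one sees by splitting test functions into even and odd parts.

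Thus \eqref{eq.flat}, on a cube of fixed size, bounds $\nabla v$ at the points of $U\cap B_{1/2}$ within a fixed distance of $\Sigma$. Every other point of $U\cap B_{1/2}$ is the center of a cube of fixed size, contained in $U$, on which $A$ is constant. There \eqref{eq.flat} applies directly. Scaling back completes the proof.
\end{proof}

\end{document}
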